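# Short proofs of lower semicontinuity for the critical Burkholder energy and for principally quasiconvex energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astala, Faraco, Guerra, Koski and Kristensen proved that the Burkholder energy at the critical exponent is lower semicontinuous along locally uniformly convergent sequences of quasiregular maps whose limit lies in $W^{1,p}_{\rm loc}$. We give a short proof from Harnack's inequality and textbook facts about the Beltrami equation. The Burkholder area inequality, on which the original proof rests, is proved along the way. We also give one argument for the two other semicontinuity theorems of their paper, and we show that the hypothesis on the limit map cannot be dropped.

## 1. Introduction

Write a real $2\times2$ matrix as $Az=a_+z+a_-\bar z$. Its operator norm is $|A|=|a_+|+|a_-|$. Put $K_A=|A|^2/\det A$ on $\mathbb M_+=\{\det A>0\}$, $K_0=1$, and $K_A=\infty$ otherwise. For a map $u$, write $K_u=K_{Du}$ and $J_u=\det Du$. A continuous map $u\in W^{1,2}_{\rm loc}$ is *$K$-quasiregular* if $K_u\le K$ a.e. The Burkholder functional is
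$$\mathbf B_p(A)=\Big(\tfrac{p-2}{2}|A|^2-\tfrac p2\det A\Big)|A|^{p-2}.$$

**Theorem A** ([1, Theorem 1.5]). *Let $p>2$ and $K=p/(p-2)$. Let $u_j,u$ be $K$-quasiregular on a domain $\Omega\subset\mathbb C$, with $u_j\to u$ locally uniformly and $u\in W^{1,p}_{\rm loc}(\Omega)$. Then*
$$\int_X\mathbf B_p(Du)\le\liminf_{j\to\infty}\int_X\mathbf B_p(Du_j)$$
*for every compact $X\subset\Omega$, and hence for every $X\Subset\Omega$ with $|\partial X|=0$.*

The other two main results of [1], Theorems 1.6 and 1.9, appear as Theorems B and C in Section 4.

### Previous work

The proof of Theorem A in [1] forms a limit measure of $\mathbf B_p(Du_j)$ and runs separate blow-up arguments for its absolutely continuous and singular parts. Its main input is the Burkholder area inequality [2, Theorem 1.6]. That inequality is reached in [2, §§4–7] through the interpolation method of [3], gradient Young measures, an extremality argument and quadrature domains.

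I know of no other proof of Theorem A at full strength. Raiță [4] proved local equi-integrability of $\mathbf B_p(Du_j)$ for sequences bounded in $W^{1,p}_{\rm loc}$, which together with [2] settles that case. The quasiconvexity of $\mathbf B_p$ was recently proved in [5]. Neither result applies directly here, since the $u_j$ need not belong to $W^{1,p}_{\rm loc}$. Neither is used below.

Theorems B and C are proved separately in [1]. Those proofs use two structure theorems for Young measures [2, 6], the 0–1 law of [6], the Iwaniec–Šverák factorization [7], and the Jacobian estimates of [8].

### What is new

1. **A direct proof of the Burkholder area inequality.** It follows from the classical area theorem by a single application of Harnack's inequality (Lemma 1 and Proposition 2). No quasiconvexity theorem has to be proved first.
2. **A proof of Theorem A without limit measures.** One inequality on the disc (Lemma 3), integrated over translates, handles oscillation and concentration together.
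3. **A common proof of Theorems B and C.** The identity $\int_{\mathbb C}J_\psi=0$ replaces both structure theorems for Young measures (Lemma 4).
4. **A negative answer** to the question in [1] of whether $Du\in L^{p,\infty}_{\rm loc}$ suffices in Theorem A (Section 3.4).

Several ideas are borrowed. The deformation in Proposition 2 is that of [3], and the use of Harnack's inequality in this subject goes back to [9, 10]. The factorization in Lemma 3 follows [1]. Section 4 uses the blow-up method of [11]. Lemma 5 is a variant of [8], proved by applying Müller's argument [12] to the inverse map.

## 2. Classical facts

Write $\langle\varphi\rangle=\frac1\pi\int_{\mathbb D}\varphi$ for the mean over the unit disc. Let $\mathcal C$ and $S$ be the Cauchy and Beurling transforms. The following facts are in [13, Ch. V] and [14, Chs. 2–5]. They are all the quasiconformal theory needed for Theorem A.

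**(P1) Principal solutions.** If $|\mu|\le k\mathbf 1_{\mathbb D}$ with $k<1$, the equation $\bar\partial f=\mu\,\partial f$ has a unique solution $f=f^\mu\in W^{1,2}_{\rm loc}(\mathbb C)$ with $f(z)=z+O(1/z)$ at infinity. It is a quasiconformal homeomorphism, and
$$\bar\partial f=(I-\mu S)^{-1}\mu,\qquad \partial f=1+S\bar\partial f .$$
Here $S$ is an isometry of $L^2$, and $k\|S\|_{L^s}<1$ for some $s=s(k)>2$. If $\mu$ is Lipschitz, then $f\in C^1$ and
$$\partial f=\exp\big(\mathcal C(I-\mu S)^{-1}\partial\mu\big),$$
where $\mathcal C:L^s(\mathbb D)\to C(\overline{\mathbb D})$ is bounded.

**(P2) Area theorem.** Write $f=f^\mu=z+\sum_{n\ge1}c_nz^{-n}$ for $|z|>1$. Then $A_f:=\langle Df\rangle$ is the map $z+c_1\bar z$, and
$$0<\langle J_f\rangle=1-\sum_{n\geq1} n|c_n|^2\le\det A_f .$$

**(P3) Compactness and Stoilow factorization.** The family $\{f^\mu:|\mu|\le k\mathbf 1_{\mathbb D}\}$ is compact under locally uniform convergence. Along a convergent sequence, the inverses and the matrices $A_f$ also converge. If $k=\frac{K-1}{K+1}$, every $K$-quasiregular map on $\mathbb D$ equals $h\circ f$, with $f$ in this family and $h$ holomorphic on $f(\mathbb D)$.

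For a matrix $A$, let $\hat A$ equal $A$ on $\mathbb D$ and $a_+z+a_-/z$ outside. If $A\in\mathbb M_+$, then $\hat A=a_+f^\mu$ with $\mu=(a_-/a_+)\mathbf 1_{\mathbb D}$.

## 3. Proof of Theorem A

Put $b=-\mathbf B_p$ and $k=\frac{K-1}{K+1}=\frac1{p-1}$. For $A\in\mathbb M_+$ and $m=|a_-/a_+|$,
$$b(A)=w(m)|A|^p,\qquad w(m)=\frac p2\cdot\frac{1-m}{1+m}-\frac{p-2}2=1-\frac{pm}{1+m}.\tag{1}$$
For $m\le k$ we have $0\le w(m)\le1$. Thus $b(A)\ge0$ whenever $K_A\le K$.

### 3.1. The Burkholder area inequality

For a harmonic function $H$ on $\mathbb H=\{\operatorname{Re}\zeta>0\}$, set
$$\Lambda H=\frac p2H(1/K)-\frac{p-2}2H(1).$$
Then $\Lambda1=1$. For $H\ge0$, Harnack's inequality $H(1/K)\ge H(1)/K$ says exactly that $\Lambda H\ge0$. This gives a form of Jensen's inequality.

**Lemma 1.** *Let $\nu$ be a finite positive measure. Let $\ell_\zeta(z)$ be measurable in $z$, harmonic in $\zeta\in\mathbb H$, and uniformly bounded for $\zeta$ in compact sets. If $U$ is harmonic and $\int e^{\ell_\zeta}d\nu\le U(\zeta)$ on $\mathbb H$, then $\int e^{\Lambda\ell}d\nu\le\Lambda U$.*

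*Proof.* Put $L=\Lambda\ell$, a bounded function of $z$. Since $e^t\ge e^L(1+t-L)$, the harmonic function
$$H(\zeta)=U(\zeta)-\int e^L(1+\ell_\zeta-L)\,d\nu$$
is nonnegative. Hence $0\le\Lambda H=\Lambda U-\int e^Ld\nu$. ∎

**Proposition 2.** *If $f=f^\mu$ with $|\mu|\le k\mathbf 1_{\mathbb D}$, then $\langle b(Df)\rangle\le b(A_f)$.*

*Proof.* Suppose first that $\mu\in C_c^\infty(\mathbb D)$. Write $w=w(|\mu(z)|)$, and for $\zeta\in\mathbb H$ define
$$\sigma_\zeta=w+(1-w)\zeta,\qquad \tau_\zeta=\frac{1-\sigma_\zeta}{1+\sigma_\zeta},\qquad \mu_\zeta=\frac{p(1-\zeta)\,\mu}{(1+|\mu|)(1+\sigma_\zeta)} .$$
By (1) and $p(1-1/K)=2$,
$$|\mu_\zeta|=|\tau_\zeta|,\qquad \mu_1=0,\qquad \tau_{1/K}=|\mu|,\qquad\mu_{1/K}=\mu .$$
Since $\sigma_\zeta$ lies on the segment $[1,\zeta]\subset\mathbb H$, we have $\|\mu_\zeta\|_\infty<1$, locally uniformly in $\zeta$. Let $f_\zeta=f^{\mu_\zeta}$. The map $\zeta\mapsto\mu_\zeta$ is holomorphic with values in the Lipschitz functions. So by (P1), $\zeta\mapsto\log\partial f_\zeta$ is holomorphic with values in $C(\overline{\mathbb D})$.

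Let $\beta(\zeta)=e^{i\theta}\langle\bar\partial f_\zeta\rangle$, with $\theta$ chosen so that $\beta(1/K)\ge0$. Then $\beta$ is holomorphic, $\beta(1)=0$, and $|\beta|<1$ by (P2). Put
$$U=\operatorname{Re}\frac{1-\beta}{1+\beta}=\frac{1-|\beta|^2}{|1+\beta|^2},\qquad \ell_\zeta=\log\left|\frac{(1+\tau_\zeta)\,\partial f_\zeta}{1+\beta(\zeta)}\right|^2 .$$
Both are harmonic in $\zeta$. Moreover,
$$J_{f_\zeta}=(1-|\tau_\zeta|^2)|\partial f_\zeta|^2=\operatorname{Re}\sigma_\zeta\;|(1+\tau_\zeta)\partial f_\zeta|^2,\qquad \operatorname{Re}\sigma_\zeta\ge w .$$
The area theorem $\langle J_{f_\zeta}\rangle\le1-|\beta(\zeta)|^2$ therefore gives $\langle we^{\ell_\zeta}\rangle\le U(\zeta)$. By Lemma 1,
$$\langle we^{\Lambda\ell}\rangle\le\Lambda U .$$
Now $\ell_1=0$ and $\ell_{1/K}=2\log(|Df|/|A_f|)$, so the left side is $\langle b(Df)\rangle/|A_f|^p$. Since $U(1)=1$, formula (1) shows that the right side is $w(\beta(1/K))=b(A_f)/|A_f|^p$. This proves the smooth case.

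For general $\mu$, take $\mu_n\in C_c^\infty(\mathbb D)$ with $|\mu_n|\le k$ and $\mu_n\to\mu$ a.e. By (P1),
$$(I-\mu_nS)\,\bar\partial(f^{\mu_n}-f)=(\mu_n-\mu)\,\partial f\to0\quad\text{in }L^2 .$$
Hence $Df^{\mu_n}\to Df$ in $L^2(\mathbb D)$, and Fatou's lemma completes the proof. ∎

### 3.2. An inequality on the disc

**Lemma 3.** *For each $\varepsilon\in(0,1)$ there is $C=C(p,\varepsilon)$ such that*
$$\frac1\pi\int_{(1-\varepsilon)\mathbb D}b(Dv)\le b(A)+\varepsilon|A|^p+C\|v-A\|^p_{L^\infty(\mathbb D)}\tag{2}$$
*for all bounded $K$-quasiregular maps $v$ on $\mathbb D$ and all $A$ with $K_A\le K$.*

*Proof.* Suppose that $(v_n,A_n)$ violates (2) with $C=n$. By homogeneity we may assume $|A_n|+\|v_n-A_n\|_\infty=1$. Factor $v_n=h_n\circ f_n$ as in (P3), and note that $|h_n|\le1$. By (P3) and Montel's theorem, along a subsequence $A_n\to A$, $f_n\to f$, and $h_n\to h$ locally uniformly on $f(\mathbb D)$. Since $b(Dv_n)=|h_n'\circ f_n|^p\,b(Df_n)$ and $b(Df_n)\ge0$, Proposition 2 gives
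$$\limsup_n\frac1\pi\int_{(1-\varepsilon)\mathbb D}b(Dv_n)\le b(A_f)\max_{|z|\le1-\varepsilon}|h'(f(z))|^p<\infty .\tag{3}$$
So $n\|v_n-A_n\|_\infty^p$ is bounded. It follows that $|A|=1$ and $h\circ f=A$ on $\mathbb D$. Thus $f$ has Beltrami coefficient $(a_-/a_+)\mathbf 1_{\mathbb D}$. By uniqueness $f=\hat A/a_+$, so $h'\equiv a_+$ and the right side of (3) equals $b(A)$. But the failure of (2) makes the left side at least $b(A)+\varepsilon$, a contradiction. ∎

### 3.3. Integration over translates

Let $X_r$ be the closed $r$-neighbourhood of $X$, with $r$ so small that $X_{2r}\subset\Omega$. For a.e. $z\in X_r$, apply (2) to
$$v(y)=\frac{u_j(z+ry)-u(z)}r,\qquad A=Du(z).$$
By Morrey's inequality for $u$,
$$\|v-A\|^p_\infty\le C_p\,r^{-p}\|u_j-u\|^p_{L^\infty(X_{2r})}+C_p\int_{\mathbb D}|Du(z+ry)-Du(z)|^p\,dy .$$
Integrate (2) over $z\in X_r$. Since $b(Du_j)\ge0$ and $X_r+ry\supset X$ for $|y|<1$, the left side becomes at least $(1-\varepsilon)^2\int_Xb(Du_j)$. Letting $j\to\infty$ gives
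$$(1-\varepsilon)^2\limsup_j\int_Xb(Du_j)\le\int_{X_r}\big(b(Du)+\varepsilon|Du|^p\big)+C(p,\varepsilon)\sup_{|y|\le r}\|Du(\cdot+y)-Du\|^p_{L^p(X_r)} .$$
The last term tends to $0$ as $r\to0$, by continuity of translations in $L^p$. Let $r\to0$ and then $\varepsilon\to0$. **This proves Theorem A.** ∎

### 3.4. The hypothesis on the limit is needed

Let
$$u(z)=z|z|^{1/K-1},\qquad u_j(z)=z\max(|z|,1/j)^{1/K-1}.$$
These standard radial maps are $K$-quasiconformal, and $u_j\to u$ uniformly. We have $|Du|^p=|z|^{-2}$, so $Du\in L^{p,\infty}$. Since $K_u=K$, we have $\mathbf B_p(Du)=0$ a.e. On $\{|z|<1/j\}$ we have $Du_j=j^{2/p}I$, so $\mathbf B_p(Du_j)=-j^2$ there. Hence
$$\int_{\mathbb D}\mathbf B_p(Du_j)=-\pi<0=\int_{\mathbb D}\mathbf B_p(Du)\qquad\text{for all }j.$$

## 4. The two companion theorems

Let $E:\mathbb R^{2\times2}\to\mathbb R\cup\{+\infty\}$ be Borel, with $E=+\infty$ outside $\mathbb M_+\cup\{0\}$. Assume that
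$$E(\langle Df\rangle)\le\langle E(Df)\rangle\quad\text{for all }f=cf^\mu\text{ with }c\in\mathbb C\setminus\{0\}\text{ and }\mu\text{ as in (P1)}.\tag{PQ}$$
Both $W^{1,1}$- and $W^{1,2}$-principal quasiconvexity in the sense of [1] imply (PQ). As in [1], integrals are upper integrals. *Equi-integrable* means relatively weakly compact in $L^1$.

**Theorem B** ([1, Theorem 1.6]). *Let $1\le\alpha<2$ and $q>\alpha/(2-\alpha)$, and suppose that*
$$|E(A)|\le C\max\{|A|^\alpha,-\log\det A,K_A\}+C\quad\text{on }\mathbb M_+.$$
*Let $\Omega$ be a bounded domain and $g$ a $W^{1,2}_{\rm loc}$ homeomorphism of $\mathbb C$ with $K_g\in L^q_{\rm loc}$. Let $u_j\in g+W^{1,2}_0(\Omega)$ be homeomorphisms with $\sup_j\|K_{u_j}\|_{L^q(\Omega)}<\infty$ and $u_j\rightharpoonup u$ in $W^{1,2}(\Omega)$. Then $u\in g+W_0^{1,2}(\Omega)$ is a homeomorphism, $K_u\in L^q(\Omega)$, and $\int_\Omega E(Du)\le\liminf_j\int_\Omega E(Du_j)$.*

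**Theorem C** ([1, Theorem 1.9]). *Suppose that $E$ is lower semicontinuous and $|E(A)|\le\omega(K_A)(1+|A|^2)$ on $\mathbb M_+$, with $\omega$ finite and increasing. Let $u_j\rightharpoonup u$ in $W^{1,2}_{\rm loc}(\Omega)$ and let $\Sigma\subset\Omega$ be measurable. If $\limsup_jK_{u_j}<\infty$ a.e. on $\Sigma$ and $E(Du_j)^-$ is equi-integrable on $\Sigma$, then $\int_\Sigma E(Du)\le\liminf_j\int_\Sigma E(Du_j)$.*

### 4.1. Standard tools

**(T1) Decomposition lemma** [15, Lemma 1.2]. If $v_n\rightharpoonup A$ in $W^{1,2}(\mathbb D)$, then along a subsequence there are $V_n\in A+W^{1,2}_0(\mathbb D)$ with $|DV_n|^2$ equi-integrable and $|\{DV_n\ne Dv_n\}|\to0$. (The boundary values are arranged by passing to $A+\eta_n(V_n-A)$, with cut-offs $\eta_n$ that equal $1$ on discs slowly exhausting $\mathbb D$.)

**(T2) Planar Sobolev homeomorphisms** [16]. Homeomorphisms in $W^{1,2}_{\rm loc}$ map null sets to null sets and obey the change of variables formula. Families of them bounded in $W^{1,2}_{\rm loc}$ are locally equicontinuous. If also $K_f\in L^1_{\rm loc}$, then $J_f>0$ a.e., $F=f^{-1}\in W^{1,2}_{\rm loc}$, and $DF\circ f=(Df)^{-1}$ a.e. In particular $\int_{f(X)}|DF|^2=\int_XK_f$.

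**(T3) Openness** [7]. A nonconstant planar $W^{1,2}_{\rm loc}$ map with $K_f\in L^1_{\rm loc}$ is continuous, open and discrete. We use this only to glue $u_j$ to $g$.

**(T4) Continuity.** In both theorems $E$ is continuous on $\mathbb M_+$. Indeed, let $A\in\mathbb M_+$ and let $\varphi\in W_0^{1,\infty}(\mathbb D)$ have small gradient. Then (PQ) applies to $\hat A+\varphi$ and gives $E(A)\le\langle E(A+D\varphi)\rangle$. Since $E$ is locally bounded on $\mathbb M_+$, the usual laminate test shows that it is convex on short rank-one segments. Hence it is locally Lipschitz [17, Chs. 2 and 5].

### 4.2. Two lemmas

**Lemma 4.** *Let $v_n\rightharpoonup A$ in $W^{1,2}(\mathbb D)$. Let $G_n\subset\mathbb D$ satisfy $|\mathbb D\setminus G_n|\to0$ and $\sup_n\int_{G_n}K_{v_n}<\infty$. Then along a subsequence there are maps $f_n=a_+f^{\mu_n}$ such that*
$$\|Df_n-Dv_n\|_{L^1(\mathbb D)}\to0,\qquad K_{f_n}\le K_{v_n}\text{ on }G_n,\qquad K_{f_n}=1\text{ elsewhere}.$$

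*Proof.* Take $V_n$ from (T1) and extend it by $\hat A$. Shrink $G_n$, keeping $|\mathbb D\setminus G_n|\to0$, so that on $G_n$ we have $DV_n=Dv_n$ and $K_{v_n}$ is bounded by a constant depending on $n$. With the convention $0/0=0$, put
$$\mu_n=\mathbf 1_{G_n}\frac{\bar\partial v_n}{\partial v_n},\qquad K_n=\frac{1+|\mu_n|}{1-|\mu_n|},\qquad \psi=a_+f^{\mu_n}-V_n .$$
Since $D\psi\in L^2(\mathbb C)$, we have $\int_{\mathbb C}J_\psi=0$. We estimate $J_\psi$ on three regions.

- Outside $\overline{\mathbb D}$, $\psi$ is holomorphic, so $J_\psi\ge0$.
- On $G_n$, $\bar\partial\psi=\mu_n\partial\psi$, so $J_\psi=|D\psi|^2/K_n$.
- On $\mathbb D\setminus G_n$, $\bar\partial\psi=-\bar\partial V_n$, so $J_\psi\ge\frac12|D\psi|^2-2|DV_n|^2$.

Consequently
$$\Big(\int_{\mathbb D}|D\psi|\Big)^2\le\int_{\mathbb D}K_n\int_{\mathbb D}\frac{|D\psi|^2}{K_n}\le4\int_{\mathbb D}K_n\int_{\mathbb D\setminus G_n}|DV_n|^2\to0 .$$
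Finally, $DV_n-Dv_n\to0$ in $L^1$, since it is bounded in $L^2$ and vanishes outside sets of measure tending to zero. ∎

**Lemma 5.** *Let $f_n$ be $W^{1,2}_{\rm loc}$ homeomorphisms of $\mathbb C$, with $f_n$ and $f_n^{-1}$ uniformly bounded on bounded sets. Suppose that $K_{f_n}$ is bounded in $L^q_{\rm loc}$ for some $q>1$. Then $\log^+(1/J_{f_n})$ is equi-integrable on every disc $X$.*

*Proof.* Choose a square $Q$ and a disc $Y$ with $f_n(X)\subset Q$ and $f_n^{-1}(2Q)\subset Y$ for all $n$. Write $f=f_n$ and $F=f^{-1}$. The mean of $J_F$ over $Q$ is at most $t_0=|Y|/|Q|$.

For $t>t_0$, the Calderón–Zygmund decomposition gives disjoint squares $Q_i\subset Q$ covering almost all of $Q\cap\{J_F>t\}$, on each of which the mean of $J_F$ lies in $(t,4t]$. Integration by parts against a cut-off, followed by the Sobolev–Poincaré inequality, gives
$$t<\frac1{|Q_i|}\int_{Q_i}J_F\le C\Big(\frac1{|Q_i|}\int_{2Q_i}|DF|^{4/3}\Big)^{3/2}.$$
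So the maximal function of $|DF|^{4/3}\mathbf 1_{2Q}$ exceeds a fixed multiple of $t^{2/3}$ on $\bigcup Q_i$. The weak type $(1,1)$ inequality then yields
$$|X\cap\{J_f<1/t\}|\le\int_{Q\cap\{J_F>t\}}J_F\le4t\sum_i|Q_i|\le Ct^{1/3}\int_{2Q\cap\{|DF|^2>ct\}}|DF|^{4/3}.$$
Integrate against $dt/t$ over $(T,\infty)$, where $T\ge t_0$, and use (T2):
$$\int_X\log^+\frac1{TJ_f}\le C\int_{2Q\cap\{|DF|^2>cT\}}|DF|^2\le C\int_{Y\cap\{K_f/J_f>cT\}}K_f.\tag{4}$$
Taking $T=t_0$ shows that $\log^+(1/J_{f_n})$ is bounded in $L^1$ on every disc, in particular on $Y$. Hence $|Y\cap\{K_{f_n}/J_{f_n}>cT\}|\to0$ as $T\to\infty$, uniformly in $n$. By Hölder's inequality, the right side of (4) tends to zero uniformly in $n$. ∎

### 4.3. Proof of Theorems B and C

**Preparation.** In case B put $\Sigma=\Omega$, and extend $u_j$ and $u$ by $g$. By (T3), each $u_j$ is open and discrete. It equals $g$ near infinity, so it has degree one and is a homeomorphism of $\mathbb C$. The maps $u_j$ and $u_j^{-1}$ agree with $g$ and $g^{-1}$ outside fixed compact sets. By (T2), they are bounded in $W^{1,2}_{\rm loc}$ and locally equicontinuous. Thus $u$ is a homeomorphism with $u^{-1}\in W^{1,2}_{\rm loc}$, and in particular $Du\ne0$ a.e. By Lemma 5 and the growth bound, $E(Du_j)$ is equi-integrable on $\Omega$.

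In case C, the sets $\Sigma_N=\{z\in\Sigma:K_{u_j}(z)\le N\text{ for all }j\ge N\}$ cover almost all of $\Sigma$.

**Localization.** In both cases put $e_j=\mathbf 1_\Sigma E(Du_j)$. We may assume that $\liminf\int e_j$ is finite and is a limit, and that $e_j$ is bounded in $L^1$. By de la Vallée-Poussin's criterion, there is a superlinear $\Psi\ge0$ with $\Psi(e_j^-)$ bounded in $L^1$. Let
$$\rho_j=|Du_j|^2+|e_j|+\Psi(e_j^-),$$
with $K_{u_j}^q$ added in case B. Along a subsequence, $e_j^+\overset*\rightharpoonup\lambda$ and $\rho_j\overset*\rightharpoonup\kappa$ as Radon measures on $\Omega$, and $e_j^-\rightharpoonup\gamma$ in $L^1$. Let $\lambda'$ and $\kappa'$ be the densities of the absolutely continuous parts, and put $e=\lambda'-\gamma$. Since $\gamma=0$ off $\Sigma$, we have $\lim\int e_j\ge\int_\Sigma e$. It suffices to prove that $e\ge E(Du)$ a.e. on $\Sigma$.

Fix $z\in\Sigma$ at which $u$ is $L^2$-differentiable, with derivative $A$, and at which the differentiation theorem holds for $\lambda$, $\kappa$ and $\gamma$. In case B require $A\ne0$. In case C require that $z$ be a density point of some $\Sigma_N$. Almost every $z\in\Sigma$ qualifies.

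Choose $r_n\to0$ with $\kappa(\partial B(z,r_n))=0$. If $j_n\to\infty$ fast enough, the functions
$$v_n(y)=\frac{u_{j_n}(z+r_ny)-u(z)}{r_n},\qquad\tilde e_n(y)=e_{j_n}(z+r_ny)$$
satisfy $v_n\to A$ in $L^2(\mathbb D)$ and $\langle\tilde e_n\rangle\to e(z)$, and also $\langle\rho_{j_n}(z+r_n\cdot)\rangle\to\kappa'(z)$. Hence $v_n\rightharpoonup A$ in $W^{1,2}(\mathbb D)$, and $\tilde e_n^-$ is equi-integrable.

Let $G_n=\mathbb D$ in case B and $G_n=\mathbb D\cap(\Sigma_N-z)/r_n$ in case C. Then $\tilde e_n=E(Dv_n)$ on $G_n$. Take $f_n$ from Lemma 4, and note that $A_n:=\langle Df_n\rangle\to A$.

**The case $a_+=0$.** Here $f_n=0$, so $A=0$ and $Dv_n\to0$ in $L^1$. We are therefore in case C, where $E(0)$ is finite by the growth bound and lower semicontinuity. Lower semicontinuity at $0$ gives $(E(0)-\tilde e_n)^+\to0$ in measure. By equi-integrability the convergence holds in $L^1$, so $e(z)\ge E(0)$.

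**The case $a_+\ne0$.** By Cauchy–Schwarz and (P2),
$$|A_n|^2\le\langle K_{f_n}\rangle\langle J_{f_n}\rangle\le\langle K_{f_n}\rangle\det A_n .$$
Since $\langle K_{f_n}\rangle$ is bounded, $A\in\mathbb M_+$. In case B this also gives $K_A^q\le\kappa'(z)$. As $\kappa$ is then finite, $K_u\in L^q(\Omega)$.

By (P2), $|f^{\mu_n}(y)-y|\le1$ for $|y|\ge2$. So $f_n$ and $f_n^{-1}$ are uniformly bounded on bounded sets, and Lemma 5 applies. Together with the $L^1$ bound on $Df_n$, it shows that $Df_n$ stays in a compact subset of $\mathbb M_+$ outside sets of arbitrarily small measure, uniformly in $n$. Lemma 4 and (T4) now give
$$E(Df_n)-\tilde e_n\to0\quad\text{in measure on }\mathbb D.$$

The sequence $E(Df_n)$ is equi-integrable on $\mathbb D$ in both cases.

- In case B, $|Df_n|^2=K_{f_n}J_{f_n}$, so Hölder's inequality and (P2) bound $Df_n$ in $L^{2q/(q+1)}$, and $2q/(q+1)>\alpha$. The other two terms of the growth bound are controlled by Lemma 5 and by $q>1$.
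- In case C, $K_{f_n}\le N$, so (P1) bounds $Df_n$ in $L^s(\mathbb D)$ for some $s>2$.

Therefore $(E(Df_n)-\tilde e_n)^+\to0$ in $L^1$. By (PQ) and (T4),
$$e(z)=\lim_n\langle\tilde e_n\rangle\ge\limsup_n\langle E(Df_n)\rangle\ge\lim_nE(A_n)=E(A).$$
This proves Theorems B and C. ∎

**Remark.** Integrands $E(z,A)$ depending measurably on $z$, as in [1, §3], need only one change. Choose $z$ to be also a point of approximate continuity of $z\mapsto E(z,\cdot)\in C(\mathbb M_+)$ and, in case C, of each function $z\mapsto\inf_{|B|\le1/i}E(z,B)$, $i\in\mathbb N$. The last two steps then apply to $E(z,\cdot)$.
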